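\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[The whole Calkin algebra inside the Calkin algebra of $\ell^p$]{Embedding the whole Calkin algebra into the Calkin algebra of $\ell^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. Boedihardjo proved that every separable unital subalgebra of the Calkin algebra $Q(\ell^2)$ embeds isomorphically into $Q(\ell^p)$, preserving the Fredholm index. We prove this for all unital subalgebras of density at most $\aleph_1$. Our embeddings are isometric after one fixed renorming of $\ell^p$. In particular, the continuum hypothesis gives an index-preserving embedding of all of $Q(\ell^2)$. We also prove that, for $p\ne2$, the open colouring axiom rules out every nonzero homomorphism from $B(\ell^2)$ or $Q(\ell^2)$ into $Q(\ell^p)$. Thus $\aleph_1$ is the best density bound provable in ZFC, and the embeddability of $Q(\ell^2)$ into $Q(\ell^p)$ is independent of ZFC.
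\end{abstract}
\maketitle

\section{Introduction}

Scalars are complex. For a Banach space $X$, put $Q(X)=B(X)/K(X)$, and let $\kappa$ denote the quotient map. The \emph{density} of a normed space is the least cardinality of a dense subset. An \emph{embedding} is a bounded algebra homomorphism that is bounded below.

\subsection*{Previous results}
Boedihardjo \cite[Theorem 1.1]{Bo} proved the following for $1<p<\infty$. Every \emph{separable} unital subalgebra $\cA\subset Q(\ell^2)$ has a unital, index-preserving embedding $\phi$ into $Q(\ell^p)$ with
\begin{equation}\label{eq:Cp}
C_p^{-1}\|a\|\le\|\phi(a)\|\le C_p\|a\|\qquad(a\in\cA),
\end{equation}
where $C_p$ depends only on $p$. Consequently every separable $C^*$-algebra embeds into $Q(\ell^p)$. To my knowledge this is the best previous result for $p\neq2$.

For $p=2$, Farah, Hirshberg and Vignati \cite[Theorem A]{FHV} proved that every $C^*$-algebra of density at most $\aleph_1$ has an injective $*$-homomorphism into $Q(\ell^2)$. The separability hypothesis in \cite{Bo} prevents one from transferring their theorem to $\ell^p$.

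\subsection*{New results}
The first theorem is proved in ZFC.

\begin{thmx}\label{A}
Let $1<p<\infty$. There is a Banach space $X_p$ isomorphic to $\ell^p$ with the following property. For every unital subalgebra $\cA\subset Q(\ell^2)$ of density at most $\aleph_1$, there is a unital isometric homomorphism $\phi\colon\cA\to Q(X_p)$ such that, for all $a\in\cA$:
\begin{enumerate}
\item $\phi(a)$ is invertible in $Q(X_p)$ if and only if $a$ is invertible in $Q(\ell^2)$;
\item in that case $\ind\phi(a)=\ind a$.
\end{enumerate}
In particular, $\cA$ has a unital index-preserving embedding into $Q(\ell^p)$ satisfying \eqref{eq:Cp}, with $C_p$ depending only on $p$.
\end{thmx}

The second theorem uses Todor\v cevi\'c's open colouring axiom OCA, recalled in Section~\ref{sec:oca}. If ZFC is consistent, then so is $\mathrm{ZFC}+\mathrm{OCA}+2^{\aleph_0}=\aleph_2$ \cite{To,Ve1}.

\begin{thmx}\label{B}
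Assume OCA. If $1<p<\infty$ and $p\ne2$, then every algebra homomorphism $B(\ell^2)\to Q(\ell^p)$ is zero. Hence so is every homomorphism $Q(\ell^2)\to Q(\ell^p)$.
\end{thmx}

\begin{corx}
Let $1<p<\infty$.
\begin{enumerate}
\item Every $C^*$-algebra of density at most $\aleph_1$ embeds into $Q(\ell^p)$, and isometrically into $Q(X_p)$.
\item Under the continuum hypothesis, Boedihardjo's theorem holds without any separability assumption. In particular it holds for $\cA=Q(\ell^2)$.
\item Suppose $p\ne2$ and ZFC is consistent. Then the statements ``$Q(\ell^2)$ embeds into $Q(\ell^p)$'' and ``$B(\ell^2)$ embeds into $Q(\ell^p)$'' are both independent of ZFC. Neither Theorem~\ref{A} nor part (1) is provable in ZFC with $\aleph_2$ in place of $\aleph_1$.
\end{enumerate}
\end{corx}

\begin{proof}
Part (1) follows from Theorem~\ref{A} and \cite[Theorem A]{FHV}. Both $B(\ell^2)$ and $Q(\ell^2)$ have cardinality $2^{\aleph_0}$. This gives (2), and shows that both algebras embed under the continuum hypothesis. Under $\mathrm{OCA}+2^{\aleph_0}=\aleph_2$ they have density at most $\aleph_2$, and by Theorem~\ref{B} they do not embed.
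\end{proof}

\subsection*{Method}
The proof in \cite{Bo} chooses a decomposition of $\ell^2$ into finite-dimensional blocks that makes the given operators tridiagonal modulo compacts. It then replaces the $\ell^2$-sum of the blocks by their $\ell^p$-sum. No single decomposition works for all operators.

We instead fix one very rapidly growing filtration of $\ell^2$ and move the operators. The main new step is Lemma~\ref{lem:ext}. It moves countably many new operators into good position while fixing, modulo compacts, those already in good position. It rests on a uniform finite-rank statement, Lemma~\ref{lem:move}. We iterate this step $\omega_1$ times with a coherent family of unitaries, a scheme that goes back to Phillips and Weaver \cite{PW}. Section~\ref{sec:lp} is an isometric refinement of Boedihardjo's passage from $\ell^2$ to $\ell^p$. Section~\ref{sec:oca} proves Theorem~\ref{B} and can be read independently.

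Throughout, $H=\ell^2$ and $[S,T]=ST-TS$.

\section{Moving finite-dimensional subspaces}

The first lemma is a finite form of the well-known stability of Hilbert space, in the sense of Krivine and Maurey.

\begin{lemma}\label{lem:ramsey}
For $r\ge1$ and $\eta>0$ there is $M$ with the following property. Given vectors $x^i_s$ $(1\le i\le M,\ 1\le s\le r)$ in the unit ball of $H$, there are $i<j$ such that
\[
|\langle x^i_s-x^j_s,\;x^i_t+x^j_t\rangle|\le\eta\qquad\text{for all }s,t.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $3\delta+2\sqrt{8\delta}\le\eta$, and an integer $l\ge\max(2,1/\delta)$. Partition the closed unit disc into finitely many cells of diameter at most $\delta$. Colour a pair $i<j$ by the cells containing the numbers $\langle x^i_s,x^i_t\rangle$ and $\langle x^i_s,x^j_t\rangle$, for all $s,t$. For $M$ large, Ramsey's theorem gives a homogeneous set of size $2l$. Relabel it $1,\dots,2l$ in increasing order.

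Let $m_s$ and $m_s'$ be the averages of $x^i_s$ over $i\le l$ and over $i>l$. Put $\sigma_i=1$ for $i\le l$ and $\sigma_i=-1$ for $i>l$. Since $\sum_i\sigma_i=0$,
\[
\|m_s-m_s'\|^2=\frac1{l^2}\sum_{i,j}\sigma_i\sigma_j
\operatorname{Re}\big(\langle x^i_s,x^j_s\rangle-\langle x^1_s,x^2_s\rangle\big)
\le4\delta+\frac4l\le8\delta .
\]
Hence $\langle m_s,m_t'\rangle$ and $\langle m_s',m_t\rangle$ differ by at most $2\sqrt{8\delta}$. They are within $\delta$ of $\langle x^1_s,x^2_t\rangle$ and $\langle x^2_s,x^1_t\rangle$, respectively. Also $|\langle x^1_s,x^1_t\rangle-\langle x^2_s,x^2_t\rangle|\le\delta$. So the pair $1,2$ works.
\end{proof}

In the next lemma it is essential that the bound does not depend on the operators.

\begin{lemma}\label{lem:move}
For each $n\ge1$ there is an integer $N(n)\ge n$ with the following property. Let $F$ be a set of at most $n$ self-adjoint contractions on $H$, and let $V$ be a subspace with $\dim V\le n$. Then there is a subspace $V^+$ with $\dim V^+\le N(n)$ such that, for every subspace $W$ with $\dim W\le n$, some unitary $u$ satisfies
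\[
u|_V=\mathrm{id},\qquad uW\subset V^+,\qquad \rank(u-1)\le N(n),\qquad \|[u,a]\|\le\tfrac1n\quad(a\in F).
\]
\end{lemma}

\begin{proof}
Put $\delta=1/(100n)$. Consider the universal unital $C^*$-algebra generated by self-adjoint contractions $a_1,\dots,a_n$ and a positive contraction $h$. The closed ideal generated by $h$ has a quasicentral approximate unit \cite{Ar}. So it contains a self-adjoint element $e$ with
\begin{equation}\label{eq:e}
\|[e,a_i]\|<\delta\quad(i\le n),\qquad\|(1-e)h(1-e)\|<\delta^2.
\end{equation}
By density we may take
\[
e=\sum_{\nu=1}^Lc_\nu\, q_\nu\, h\, q'_\nu ,
\]
where $c_\nu\in\mathbb C$, $q_\nu$ is a word in all the generators, and $q'_\nu$ is a word in the $a_i$ alone. Empty words are allowed. This expression depends only on $n$. From now on, let $a_1,\dots,a_n$ list $F$, padded with zeros.

Call two isometries $w,w'\colon\mathbb C^{2n}\to H$ \emph{related} if there is a unitary $u$ with
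\[
uw=w',\qquad\rank(u-1)\le2nL+4n,\qquad\|[u,a_i]\|\le1/n\quad(i\le n).
\]
This relation is reflexive and symmetric. We claim that there is $M$, depending only on $n$, such that among any $M$ isometries two are related.

Apply Lemma~\ref{lem:ramsey}, associating to an isometry $w$ the columns of $w,q_1'w,\dots,q_L'w$. For suitable $\eta$ and $M$, depending only on $n$, we find two of the isometries, $w$ and $w'$, such that the contractions $y=(w-w')/2$ and $z=(w+w')/2$ satisfy
\[
\sum_\nu|c_\nu|\,\|y^*q'_\nu z\|\le\delta .
\]
Evaluate $e$ at $a_1,\dots,a_n$ and $h=yy^*$. This gives a self-adjoint operator $e$ with $\rank e\le2nL$ and $\|ez\|\le\delta$. By \eqref{eq:e}, also $\|(1-e)y\|\le\delta$ and $\|[e,a_i]\|\le\delta$. The unitary $u_0=\exp(\mathrm i\pi e)$ therefore satisfies $\rank(u_0-1)\le2nL$ and
\[
\|u_0z-z\|\le\pi\delta,\qquad\|u_0y+y\|\le\pi\delta,\qquad\|[u_0,a_i]\|\le\pi\delta .
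\]
Since $w=z+y$ and $w'=z-y$, the isometry $v=u_0w$ satisfies $\|v-w'\|\le\gamma:=2\pi\delta$.

To remove this error, put $S=w'v^*+(1-w'w'^*)(1-vv^*)$. Then
\[
S-1=(w'-v)v^*+(vv^*-w'w'^*)(1-vv^*),
\]
so $\|S-1\|\le3\gamma<1$. Moreover $Sv=w'$ and $S^*w'=v$, and both $S$ and $S^*$ are the identity on $(\ran v+\ran w')^\perp$. Thus the unitary $u_1=S|S|^{-1}$ satisfies $u_1v=w'$, $\rank(u_1-1)\le4n$ and $\|u_1-1\|\le6\gamma$. For $u=u_1u_0$ we get $\|[u,a_i]\|\le25\pi\delta\le1/n$. This proves the claim.

Now consider only isometries whose first $\dim V$ columns are a fixed orthonormal basis of $V$. Take a maximal family of pairwise unrelated ones. It has fewer than $M$ members. Let $V^+$ be the sum of their ranges. Any $W$ with $\dim W\le n$ lies in the range of an isometry $w$ of this kind, and $w$ is related to some member $w'$ of the family. A unitary witnessing this fixes $V$ pointwise and maps $W$ into $V^+$. Take $N(n)=\max(2nM,\,2nL+4n)$.
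\end{proof}

\section{One algebra that receives all subalgebras of density $\aleph_1$}

Define
\[
d_1=1,\qquad d_{k+1}=N(d_k)+4d_k^2 .
\]
Let $V_k$ be the span of the first $d_k$ standard basis vectors, let $V_0=0$, and let $P_k$ be the orthogonal projection onto $V_k$. Let $\cS$ be the set of $T\in B(H)$ such that, for every $\lambda>1$,
\[
TV_k+T^*V_k\subset V_{\lceil\lambda k\rceil}\qquad\text{for all large }k.
\]
This is a unital $*$-algebra containing all finitely supported matrices. Let $\cC$ be the closure of $\kappa(\cS)$. It is a unital $C^*$-subalgebra of $Q(H)$.

\begin{theorem}\label{thm:C}
Every subset of $Q(H)$ of density at most $\aleph_1$ lies in a unital $C^*$-subalgebra $\mathcal B\subset Q(H)$ that has a $*$-homomorphism $\theta\colon\mathcal B\to\cC$ with the following property. On each separable subalgebra, $\theta$ is conjugation by $\kappa(U)$ for some unitary $U\in B(H)$. In particular, $\theta$ is unital and isometric, and it preserves spectra and Fredholm indices.
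\end{theorem}

\subsection*{Good sets}
Let $F\subset B(H)$ be finite, and let $\varepsilon>0$ and $k<l$. Say that $F$ is \emph{$(\varepsilon,k,l)$-absorbing} if for every subspace $W$ with $\dim W\le d_{k+1}$ there is a unitary $u$ with
\[
u|_{V_k}=\mathrm{id},\qquad uW\subset V_l,\qquad\rank(u-1)\le d_l,\qquad\|[u,a]\|\le\varepsilon\quad(a\in F).
\]
This property persists when $\varepsilon$ or $l$ is increased. A set $A$ of self-adjoint operators is \emph{good} if
\begin{itemize}
\item $A\subset\cS+K(H)$, and
\item for all finite $F\subset A$, all $\varepsilon>0$ and all $\lambda>1$, the set $F$ is $(\varepsilon,k,\lceil\lambda k\rceil)$-absorbing for all large $k$.
\end{itemize}
We record three facts.

First, a set is good if all its finite subsets are good.

Second, the empty set is good. Indeed, let $l\ge k+2$ and $\dim W\le d_{k+1}$. Since $2d_{k+1}\le d_l$, we can move $(1-P_k)W$ into $V_l\ominus V_k$ by a unitary of $V_k^\perp$ that differs from the identity by rank at most $d_l$.

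Third, goodness is preserved when the elements are changed by self-adjoint compact operators. Indeed, if $u|_{V_k}=\mathrm{id}$ and $K$ is compact, then $\|[u,K]\|\le2\|K-P_kKP_k\|$, and this tends to $0$ as $k\to\infty$.

\subsection*{The permitted unitaries}
Let $A$ be a countable set of self-adjoint operators. Let $\cN(A)$ be the set of unitaries $Z\in B(H)$ such that
\begin{itemize}
\item $[Z,a]$ is compact for all $a\in A$, and
\item there are unitaries $Z^{(m)}$, with $Z^{(m)}-Z$ compact, such that $Z^{(m)}\to1$ strongly and $\|[Z^{(m)},a]\|\to0$ for all $a\in A$.
\end{itemize}
Recall that the unitary group is a Polish group in the strong topology. It follows directly that $\cN(A)$ is a group, that it decreases as $A$ increases, and that $\cN(UAU^*)=U\cN(A)U^*$ for unitary $U$. Also $\|[Z^{(m)},K]\|\to0$ for compact $K$. So $\cN(A)$ is unchanged by compact perturbations of the elements of $A$.

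\begin{lemma}\label{lem:ext}
Let $A$ be a countable good set and $B$ a countable set of self-adjoint contractions. There is $U\in\cN(A)$ such that $UBU^*$ is good.
\end{lemma}

\begin{proof}
After a compact perturbation we may assume $A\subset\cS$. Adding $0$ and allowing repetitions, write $A=\{a_1,a_2,\dots\}$ and $B=\{b_1,b_2,\dots\}$.

\emph{Choice of scales.} Choose integers $1\le m_1<m_2<\cdots$ such that, for $k\ge m_r$ and $l=\lceil(1+1/r)k\rceil$, the set $\{a_1,\dots,a_r\}$ is $(1/r,k,l)$-absorbing and its members map $V_k$ into $V_l$. Put
\[
k_1=m_1,\qquad r_j=\max\{r:m_r\le k_j\},\qquad k_{j+1}=\lceil(1+1/r_j)k_j\rceil,
\]
and $F_j=\{a_1,\dots,a_{r_j}\}$. Then $r_j$ is nondecreasing, $r_j\to\infty$, and $k_{j+1}/k_j\to1$. Also $\max(j,r_j)\le k_j\le d_{k_j}$, and
\begin{equation}\label{eq:scales}
F_j\text{ is }(1/r_j,k_j,k_{j+1})\text{-absorbing},\qquad aV_{k_j}\subset V_{k_{j+1}}\quad(a\in F_j).
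\end{equation}

\emph{Construction.} We choose unitaries $u_j$ with $\rank(u_j-1)\le d_{k_{j+1}}$, and put $U_0=1$ and $U_j=u_jU_{j-1}$. At step $j$, write $d=d_{k_j}$ and $b_{i,j}=U_{j-1}b_iU_{j-1}^*$. Apply Lemma~\ref{lem:move} with $n=d$, $V=V_{k_j}$ and $F=\{b_{i,j}:i\le j\}$ to obtain a subspace $V_j^+$. Put
\[
W_j=V_j^++U_{j-1}V_{k_j}+\sum_{i\le j}b_{i,j}V_{k_j}
+\sum_{a\in F_{j-1}}\ran(u_{j-1}au_{j-1}^*-a),
\]
omitting the last sum if $j=1$. Then
\[
\dim W_j\le N(d)+d+d^2+2d^2\le d_{k_j+1}.
\]
By \eqref{eq:scales} we can choose $u_j$, with the required rank bound, such that
\[
u_j|_{V_{k_j}}=\mathrm{id},\qquad u_jW_j\subset V_{k_{j+1}},\qquad\|[u_j,a]\|\le1/r_j\quad(a\in F_j).
\]

Let $x\in V_{k_j}$. Then $U_jx\in V_{k_{j+1}}$, so $U_ix=U_jx$ for $i\ge j$. Also $U_i^*x=U_{j-1}^*x$ for $i\ge j$. Hence $U_j$ and $U_j^*$ converge strongly, and $U=\lim U_j$ is unitary.

Put $T_j=UU_j^*=\lim_m u_m\cdots u_{j+1}$. Then $T_j-U$ has finite rank, $T_j\to1$ strongly, and $T_{j-1}=T_ju_j$. Moreover
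\begin{equation}\label{eq:tail}
T_{j-1}|_{V_{k_j}}=\mathrm{id},\qquad T_{j-1}W_j\subset V_{k_{j+1}}.
\end{equation}

\emph{The set $UBU^*$ is good.} Put $b_i'=Ub_iU^*=T_{j-1}b_{i,j}T_{j-1}^*$. Suppose $k_{j-1}\le k<k_j$. By \eqref{eq:tail}, $b_i'V_k\subset V_{k_{j+1}}$ for $i\le j$.

Let $\dim W\le d_{k+1}$, so that $\dim W\le d_{k_j}$. The defining property of $V_j^+$, applied to $T_{j-1}^*W$, gives a unitary $u$. By \eqref{eq:tail}, $T_{j-1}uT_{j-1}^*$ fixes $V_k$ pointwise and maps $W$ into $V_{k_{j+1}}$. It differs from $1$ by rank at most $N(d_{k_j})\le d_{k_{j+1}}$. Its commutators with $b_1',\dots,b_j'$ have norm at most $1/d_{k_j}$. So $\{b_1',\dots,b_j'\}$ is $(1/d_{k_j},k,k_{j+1})$-absorbing. Since $k_{j+1}/k_{j-1}\to1$, the set $UBU^*$ is contained in $\cS$ and is good.

\emph{The unitary $U$ lies in $\cN(A)$.} Fix $a\in A$ and any $m$ with $a\in F_m$. For $j>m$ put
\[
\Delta_j=T_{j-1}aT_{j-1}^*-T_jaT_j^*=T_j(u_jau_j^*-a)T_j^* .
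\]
This operator is self-adjoint and has norm at most $1/r_j$. Its range lies in $T_jW_{j+1}\subset V_{k_{j+2}}$. It vanishes on $V_{k_{j-1}}$, because $aV_{k_{j-1}}\subset V_{k_j}$ and both $T_j$ and $u_j$ fix $V_{k_j}$ pointwise. So $\Delta_j$ is supported on $V_{k_{j+2}}\ominus V_{k_{j-1}}$.

These finite-dimensional spaces are mutually orthogonal as $j$ runs through a residue class modulo $3$. Hence $\sum_{j>m}\Delta_j$ converges in norm to a compact operator of norm at most $3/r_m$. The sum telescopes and $T_j\to1$ strongly, so it equals $T_maT_m^*-a$. Thus $[U,a]$ is compact and $\|[T_m,a]\|\to0$. The sequence $(T_m)$ witnesses that $U\in\cN(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose self-adjoint contractions $b_\xi\in B(H)$, $\xi<\omega_1$, such that the unital $C^*$-algebra $\mathcal B$ generated by the $\kappa(b_\xi)$ contains the given set. Put $A_\alpha=\{b_\xi:\xi<\alpha\}$. We construct unitaries $U_\beta$, $\beta<\omega_1$, such that
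\begin{equation}\label{eq:ind}
U_\beta A_\beta U_\beta^*\text{ is good},\qquad U_\alpha^*U_\beta\in\cN(A_\alpha)\quad(\alpha<\beta).
\end{equation}
Start with $U_0=1$.

Given $U_\alpha$, apply Lemma~\ref{lem:ext} to $U_\alpha A_\alpha U_\alpha^*$ and $U_\alpha A_{\alpha+1}U_\alpha^*$. Call the resulting unitary $Z$, and put $U_{\alpha+1}=ZU_\alpha$. Then $U_\alpha^*U_{\alpha+1}\in\cN(A_\alpha)$, and \eqref{eq:ind} follows from the group property.

Let $\beta$ be a countable limit ordinal. Choose $\alpha_0<\alpha_1<\cdots$ with supremum $\beta$, and increasing finite sets $F_n\subset A_{\alpha_n}$ with union $A_\beta$. Since $U_{\alpha_n}^*U_{\alpha_{n+1}}\in\cN(A_{\alpha_n})$, it has unitary compact perturbations $Z_n$, arbitrarily close to $1$ in the strong topology, with
\[
\|[Z_n,a]\|\le2^{-n}\qquad(a\in F_n).
\]
Choose them successively so that the products $Z_0\cdots Z_n$ form a Cauchy sequence in a fixed complete metric for the strong topology on the unitary group. Then the strong limits $Y_m=\lim_nZ_m\cdots Z_n$ exist and are unitary. Also $Y_m=(Z_0\cdots Z_{m-1})^*Y_0\to1$ strongly. For $a\in F_m$, the Leibniz rule gives
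\[
[Y_m,a]=\sum_{n\ge m}Z_m\cdots Z_{n-1}\,[Z_n,a]\,Y_{n+1}.
\]
This is a norm-convergent series of compact operators. So $[Y_m,a]$ is compact and has norm at most $2^{1-m}$.

Put $U_\beta=U_{\alpha_0}Y_0$. For every $m$, the difference $U_\beta-U_{\alpha_m}Y_m$ is compact. Fix $\alpha<\beta$. For $m$ with $\alpha_m>\alpha$ we have $U_\alpha^*U_{\alpha_m}\in\cN(A_\alpha)$. So we can choose unitary compact perturbations $R_m$ of $U_\alpha^*U_{\alpha_m}$ such that $R_m\to1$ strongly and $\|[R_m,a]\|\le2^{-m}$ for $a\in F_m\cap A_\alpha$.

The unitaries $R_mY_m$ are compact perturbations of $U_\alpha^*U_\beta$ and tend strongly to $1$. For $a\in A_\alpha$, the commutators $[R_mY_m,a]$ are compact for large $m$ and tend to $0$ in norm. Thus $U_\alpha^*U_\beta\in\cN(A_\alpha)$.

In particular, the elements of $U_\beta A_\alpha U_\beta^*$ are compact perturbations of those of $U_\alpha A_\alpha U_\alpha^*$. So this set is good. Every finite subset of $A_\beta$ lies in some $A_\alpha$ with $\alpha<\beta$. Hence $U_\beta A_\beta U_\beta^*$ is good, and the recursion is complete.

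The algebra $\mathcal B$ is the union of the increasing family $\mathcal B_\alpha=C^*(1,\kappa(A_\alpha))$, and every separable subset lies in one $\mathcal B_\alpha$. Define $\theta$ on $\mathcal B_\alpha$ to be conjugation by $\kappa(U_\alpha)$. By \eqref{eq:ind}, these definitions are compatible and take values in $\cC$.
\end{proof}

\section{Passing to $\ell^p$}\label{sec:lp}

Fix $1<p<\infty$. Let $D$ be the unbounded diagonal operator equal to $\log_2k$ on $V_k\ominus V_{k-1}$, for $k\ge1$. Let $f(t)=\max(0,1-|t|)$. For $j\in\mathbb Z$ put
\[
f_j=f(D-j),\qquad E_j=1_{[j,j+1)}(D).
\]
These operators have finite rank, and they vanish for $j<0$. On the space $c_{00}$ of finitely supported sequences define
\[
\|x\|_X=\Big(\sum_j\|f_jx\|_2^p\Big)^{1/p},\qquad
|x|=\Big(\sum_j\|E_jx\|_2^p\Big)^{1/p}.
\]
Since $f_j=f_j(E_{j-1}+E_j)$ and $E_j=E_j(f_j+f_{j+1})$, we have $\frac12|x|\le\|x\|_X\le2|x|$.

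Let $X_p$ be the completion of $(c_{00},\|\cdot\|_X)$, viewed as a space of sequences. By a theorem of Pe\l czy\'nski \cite{Pe}, the $\ell^p$-sum of a sequence of nonzero finite-dimensional Hilbert spaces is isomorphic to $\ell^p$. So $X_p$ is isomorphic to $\ell^p$.

\begin{proposition}\label{prop:psi}
There is a unital isometric homomorphism $\Psi\colon\cC\to Q(X_p)$ that preserves spectra and Fredholm indices.
\end{proposition}

\begin{proof}
Say that $T\in B(H)$ has \emph{propagation at most $\delta$} if its matrix entries vanish between basis vectors whose $D$-values differ by more than $\delta$. We first show that, for such $T$ and $0<\delta\le1$,
\begin{equation}\label{eq:prop}
\|Tx\|_X\le(1+32\delta)\,\|T\|\,\|x\|_X\qquad(x\in c_{00}).
\end{equation}
Let $D'=\delta\lfloor D/\delta\rfloor$. The operator $T$ is block tridiagonal with respect to the spectral projections $1_{[i\delta,(i+1)\delta)}(D)$. So $[f(D'-j),T]$ consists of two block diagonals, each of norm at most $\delta\|T\|$. Since $\|f_j-f(D'-j)\|\le\delta$, we get $\|[f_j,T]\|\le4\delta\|T\|$. Also $[f_j,T]E_i=0$ unless $j-2\le i\le j+1$. Hence
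\[
\|f_jTx\|_2\le\|T\|\,\|f_jx\|_2+4\delta\|T\|\sum_{i=j-2}^{j+1}\|E_ix\|_2 .
\]
Taking $\ell^p$-norms in $j$ gives \eqref{eq:prop}.

\emph{Definition of $\Psi$.} Let $T\in\cS$, and put $T^{[k]}=(1-P_k)T(1-P_k)$. The matrix of $T$ has finitely many nonzero entries in each row and column, so $T-T^{[k]}$ is finitely supported. For each $\delta>0$, the operator $T^{[k]}$ has propagation at most $\delta$ when $k$ is large. Also $\|T^{[k]}\|\to\|\kappa(T)\|$. By \eqref{eq:prop}, the matrix of $T$ defines a bounded operator $T_X$ on $X_p$, and
\begin{equation}\label{eq:ess}
\|\kappa(T_X)\|\le\limsup_k\|(T^{[k]})_X\|\le\|\kappa(T)\|.
\end{equation}
So $\kappa(T)\mapsto\kappa(T_X)$ is well defined. It extends to a contractive unital homomorphism $\Psi$ on $\cC$.

\emph{Isometry.} Up to a finitely supported matrix, each $T\in\cS$ is block tridiagonal with respect to $(E_j)$. Hence $\|\kappa(T)\|\le3\limsup_j\|TE_j\|$. Choose $x_j\in E_jH$ with $\|x_j\|_2=1$ and $\|Tx_j\|_2=\|TE_j\|$. Then $\|x_j\|_X\le2$, and $(x_j)$ is weakly null in $X_p$. For large $j$, the vector $Tx_j$ meets at most three blocks, so $\|Tx_j\|_2\le3|Tx_j|\le6\|Tx_j\|_X$. It follows that $\|c\|\le36\|\Psi(c)\|$ for all $c\in\cC$. Therefore
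\[
\|c\|^{2n}=\|(c^*c)^n\|\le36\,\|\Psi(c^*)\|^n\|\Psi(c)\|^n\le36\,\|c\|^n\|\Psi(c)\|^n .
\]
Taking $n$-th roots and letting $n\to\infty$ shows that $\Psi$ is isometric.

\emph{Spectra.} If $c\in\cC$ is invertible in $Q(H)$, then it is invertible in $\cC$, so $\Psi(c)$ is invertible. Otherwise $c$ is a one-sided topological divisor of zero in the $C^*$-algebra $\cC$. Then $\Psi(c)$ is one in $Q(X_p)$, so it is not invertible.

\emph{Index.} Let $c\in\cC$ be invertible. Choose $T,S\in\cS$ with $\kappa(T)$ and $\kappa(S)$ so close to $c$ and $c^{-1}$ that the following hold: $T$ and $T_X$ are Fredholm, $\ind T=\ind c$, $\ind T_X=\ind\Psi(c)$, and $\kappa(1-ST)$ and $\kappa(1-TS)$ have norm less than $1$. By \eqref{eq:ess} we can write
\[
ST=1-R+G,\qquad TS=1-R'+G',
\]
where $G,G'$ are finitely supported and $R,R'\in\cS$ have norm less than $1$ on both $H$ and $X_p$.

Suppose a sequence $x$ lies in one of the two spaces and $Tx=0$. Then $x=-\sum_{n\ge0}R^nGx$. As $Gx\in c_{00}$, this series converges in both spaces. So $\ker T=\ker T_X$.

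Suppose a linear functional $\xi$ on $c_{00}$ is bounded for one of the two norms and $\xi T=0$. Then $\xi=-\sum_{n\ge0}\xi G'(R')^n$, which is bounded for both norms. So the ranges of $T$ and $T_X$ have annihilators of the same dimension. Hence $\ind T=\ind T_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $\phi=\Psi\circ\theta|_{\cA}$, using Theorem~\ref{thm:C} and Proposition~\ref{prop:psi}. For the last assertion, conjugate by a fixed isomorphism $J\colon X_p\to\ell^p$. This gives \eqref{eq:Cp} with $C_p=\|J\|\,\|J^{-1}\|$.
\end{proof}

\section{No homomorphisms under the open colouring axiom}\label{sec:oca}

OCA is the following statement \cite{To}.

\begin{quote}
Let $\cX$ be a separable metrizable space, and let $\cR\subset\cX^2$ be open, symmetric and disjoint from the diagonal. Then either there is an uncountable subset of $\cX$ all of whose pairs of distinct points lie in $\cR$, or $\cX=\bigcup_{i\in\N}\cX_i$ with $\cX_i^2\cap\cR=\emptyset$ for all $i$.
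\end{quote}

We call a set of the first kind \emph{homogeneous}. Assume OCA throughout this section. Here $\N=\{0,1,\dots\}$, and power sets of countable sets carry the product topology.

Suppose that $\varphi\colon B(H)\to Q(\ell^p)$ is a nonzero homomorphism, where $1<p<\infty$. We shall show that $p=2$. By Johnson's theorem \cite{Jo}, every homomorphism from $B(H)$ into a Banach algebra is bounded. So we can fix $C\ge1$ and choose $\Phi(T)\in B(\ell^p)$, for $T\in B(H)$, with
\[
\kappa(\Phi(T))=\varphi(T),\qquad\|\Phi(T)\|\le C\|T\|.
\]
The map $\Phi$ is linear and multiplicative modulo compact operators. We repeatedly use that compact operators send weakly null sequences to norm null sequences. For $b\subset\N$, let $\chi_b\in B(H)$ be the coordinate projection, and write $\Phi_b=\Phi(\chi_b)$.

\subsection*{Approximate continuity}
The first lemma adapts Veli\v ckovi\'c's colouring argument for $\cP(\N)/\mathrm{Fin}$ \cite{Ve2}. See Farah \cite{Fa} for its use in $Q(\ell^2)$.

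\begin{lemma}\label{lem:tame}
For every $\varepsilon>0$ there are an infinite set $a\subset\N$ and a cover $\cP(a)=\bigcup_{i\in\N}Y_i$ with the following property. For each $i$ and each unit vector $x\in\ell^p$, there is a continuous map $F\colon\cP(a)\to\ell^p$, bounded by $C^2$, such that
\[
\|F(b)-\Phi_a\Phi_bx\|\le2\varepsilon\qquad(b\in Y_i).
\]
\end{lemma}

\begin{proof}
Identify $\N$ with the tree $2^{<\N}$ of finite binary sequences. For $z\in2^\N$, let $\hat z$ be the set of its initial segments. For a set $a$ of nodes, let $a|n$ be the set of its nodes of length less than $n$.

Let $\cX$ be the set of triples $\xi=(z,a,b)$ with $b\subset a\subset\hat z$. Topologize it through the map $\xi\mapsto(z,a,b,\Phi_a,\Phi_b)$, using the strong topology on the ball of radius $C$ in $B(\ell^p)$. Then $\cX$ is separable and metrizable. For $\xi'=(z',a',b')$ put
\[
\Lambda(\xi,\xi')=\Phi_b(\Phi_{a'}-\Phi_a)-\Phi_a(\Phi_{b'}-\Phi_b).
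\]
Let $(\xi,\xi')\in\cR$ if
\[
z\ne z',\qquad a\cap b'=a'\cap b,\qquad\max\big(\|\Lambda(\xi,\xi')\|,\|\Lambda(\xi',\xi)\|\big)>\varepsilon .
\]
For $z\neq z'$, the finite set $\hat z\cap\hat z'$ is locally constant. The norm is strongly lower semicontinuous, and multiplication is strongly continuous on bounded sets. So $\cR$ is open.

Suppose there is an uncountable homogeneous set. Let $c$ be the union of the third coordinates of its members. Each member $\xi=(z,a,b)$ satisfies $c\cap a=b$. So $K_\xi=\Phi_b-\Phi_a\Phi_c$ and $L_\xi=\Phi_b-\Phi_c\Phi_a$ are compact. For two members, substitution gives
\[
\Lambda(\xi,\xi')=(K_\xi-K_{\xi'})\Phi_{a'}+(K_{\xi'}\Phi_{a'}-K_\xi\Phi_a)-\Phi_a(L_{\xi'}-L_\xi).
\]
The triples $(K_\xi,L_\xi,K_\xi\Phi_a)$ lie in the norm-separable space $K(\ell^p)^3$. So there are distinct members whose triples are as close as we wish. Such a pair is not in $\cR$, a contradiction.

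Hence $\cX=\bigcup_i\cX_i$ with $\cX_i^2\cap\cR=\emptyset$. Choose countable dense sets $\mathcal D_i\subset\cX_i$. Choose $z\in2^\N$ that is not the first coordinate of any point of $\bigcup_i\mathcal D_i$. Let $(O_m)$ be a countable base for the strong topology on the ball of radius $C$.

Define $0=n_0<n_1<\cdots$ as follows. Given $n_k$, consider the finitely many tuples $(i,m,s,t)$ in which $i,m\le k$ and $s,t$ are sets of nodes of length less than $n_k$. For each tuple select, if one exists, a point $(z',a',b')\in\mathcal D_i$ with
\[
a'|n_k=s,\qquad b'|n_k=t,\qquad\Phi_{a'}\in O_m .
\]
Choose $n_{k+1}>n_k$ so that, for every selected point, all nodes of $\hat z\cap\hat z'$ have length less than $n_{k+1}$.

Let $a$ consist of the initial segments of $z$ of lengths $n_1,n_3,n_5,\dots$. Put $Y_i=\{b\subset a:(z,a,b)\in\cX_i\}$.

Given $i$ and $x$, choose $m$ such that $\Phi_a\in O_m$ and $\|(S-\Phi_a)x\|\le\varepsilon/C$ for all $S\in O_m$. Fix an even $k\ge\max(i,m)$. For $b\subset a$, let $\xi'=(z',a',b')$ be the point selected at stage $k$ for $(i,m,a|n_k,b|n_k)$, and put $F(b)=\Phi_a\Phi_{b'}x$. Put $F(b)=0$ if no point was selected. Then $F$ is locally constant and bounded by $C^2$.

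Let $b\in Y_i$ and $\xi=(z,a,b)$. Since $\mathcal D_i$ is dense in $\cX_i$, a point $\xi'$ was selected. The set $a$ has no node with length in $[n_k,n_{k+1})$. So all nodes of $a\cap a'$ have length less than $n_k$, and
\[
a\cap b'=b|n_k=a'\cap b.
\]
Since $z\ne z'$ and $(\xi,\xi')\notin\cR$, we have $\|\Lambda(\xi,\xi')\|\le\varepsilon$. Therefore
\[
\|F(b)-\Phi_a\Phi_bx\|\le\varepsilon+\|\Phi_b(\Phi_{a'}-\Phi_a)x\|\le2\varepsilon.\qedhere
\]
\end{proof}

\subsection*{Localized vectors}
For disjoint sets $I_n\subset\N$ and $B\subset\N$, write $I(B)=\bigcup_{n\in B}I_n$. The next proof is a measure-theoretic version of the diagonalization and stabilization arguments used in lifting theorems such as \cite{Ve2,Fa}.

\begin{lemma}\label{lem:local}
For every $\eta>0$ there are disjoint nonempty finite sets $I_n\subset\N$ and a weakly null sequence of unit vectors $x_n\in\ell^p$ such that $\|\Phi_{I(\N)}x_n-x_n\|\to0$ and
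\[
\limsup_{n\to\infty,\ n\notin B}\|\Phi_{I(B)}x_n\|\le\eta
\]
for every $B\subset\N$ with infinite complement.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tame} with $\varepsilon=\eta/(16C)$. Partition $a$ into infinite sets $a_0,a_1,\dots$, and put $a_{\ge i}=\bigcup_{j\ge i}a_j$. On each power set, $\mu$ denotes fair coin-tossing measure.

\emph{Step 1: a large section of some $Y_i$.} Put $\Omega_0=\cP(a)$. Try to choose, recursively, a set $c_i\subset a_i$ and a compact set $\Omega_{i+1}\subset\cP(a_{\ge i+1})$ of positive measure such that
\[
c_i\cup r\in\Omega_i\quad\text{and}\quad c_0\cup\dots\cup c_i\cup r\notin Y_i\qquad\text{for all }r\in\Omega_{i+1}.
\]
Suppose this never stops. As each $\Omega_i$ is closed and nonempty, $\bigcup_{j\ge i}c_j\in\Omega_i$ for all $i$. Then $\bigcup_jc_j$ lies in no $Y_i$, which is impossible.

So at some stage $i$ no choice is possible. Put $c^-=\bigcup_{j<i}c_j$. For $c\subset a_i$ put
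\[
\Omega^c=\{r\subset a_{\ge i+1}:c\cup r\in\Omega_i\}.
\]
By Fubini's theorem, $\Sigma=\{c\subset a_i:\mu(\Omega^c)>0\}$ is a Borel set of positive measure. The failure at stage $i$ means the following.
\begin{quote}
$(*)$ If $c\in\Sigma$, then every compact subset of $\Omega^c$ of positive measure contains some $r$ with $c^-\cup c\cup r\in Y_i$.
\end{quote}

\emph{Step 2: the vectors.} There is a weakly null sequence of unit vectors $x_k\in\ell^p$ with
\begin{equation}\label{eq:xk}
\Phi_{a_i}x_k-x_k\to0,\qquad\Phi_sx_k\to0\quad\text{for every finite }s\subset\N.
\end{equation}
To see this, fix $k\geq 1$ and let $t=a_i\setminus\{0,\dots,k\}$. The identity of $H$ factors through $\chi_t$, and $\varphi\ne0$, so $\Phi_t$ is not compact. Since $\ell^p$ is reflexive, there is a weakly null sequence $(y_l)$ with $\|\Phi_ty_l\|=1$ for all $l$. The operators $(\Phi_{a_i}-1)\Phi_t$ and $\Phi_s\Phi_t$, for $s\subset\{0,\dots,k\}$, are compact. Take $x_k=\Phi_ty_l$ with $l$ so large that these operators send $y_l$ to vectors of norm less than $1/k$, and the first $k$ coordinates of $x_k$ have modulus less than $1/k$.

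\emph{Step 3: Borel approximations.} Let $F_k$ be the map given by Lemma~\ref{lem:tame} for $i$ and $x_k$. Fix $c\in\Sigma$. If $b=c^-\cup c\cup r$ with $r\subset a_{\ge i+1}$, then $b\cap a_i=c$. So \eqref{eq:xk} gives $\Phi_a\Phi_bx_k-\Phi_cx_k\to0$. Hence the Borel set
\[
\Big\{r\in\Omega^c:\limsup_k\|F_k(c^-\cup c\cup r)-\Phi_cx_k\|>2\varepsilon\Big\}
\]
contains no $r$ with $c^-\cup c\cup r\in Y_i$. By $(*)$ and inner regularity, it is null. Define Borel functions on $\Sigma$ by
\[
G_k(c)=\frac1{\mu(\Omega^c)}\int_{\Omega^c}F_k(c^-\cup c\cup r)\,d\mu(r).
\]
The $F_k$ are uniformly bounded, so the reverse Fatou lemma gives
\begin{equation}\label{eq:G}
\limsup_k\|G_k(c)-\Phi_cx_k\|\le2\varepsilon
\end{equation}
for all $c\in\Sigma$.

Enumerate the finite subsets of $a_i$. For $c\in\cP(a_i)\setminus\Sigma$, put $G_k(c)=G_k(c\triangle s)$, where $s$ is the first finite set with $c\triangle s\in\Sigma$. Put $G_k(c)=0$ if there is no such $s$. By the zero-one law, such an $s$ exists for almost every $c$. By \eqref{eq:xk},
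\begin{equation}\label{eq:fin}
\Phi_{c\triangle s}x_k-\Phi_cx_k\to0\qquad\text{for all $c$ and all finite $s$}.
\end{equation}
So the $G_k$ are now Borel functions on $\cP(a_i)$, and \eqref{eq:G} holds almost everywhere.

\emph{Step 4: the sets $I_n$.} For finite $J\subset a_i$, put
\[
G_k^J(c)=2^{-|J|}\sum_{s\subset J}G_k(c\triangle s).
\]
This bounded Borel function depends only on $c\setminus J$. By \eqref{eq:G} and \eqref{eq:fin}, $\limsup_k\|G_k^J(c)-G_k(c)\|\le4\varepsilon$ almost everywhere.

Start with $J_0=\emptyset$. Given $J_n$, choose $k_n$, larger than the earlier choices, with
\[
\mu\{c:\|G^{J_n}_{k_n}(c)-G_{k_n}(c)\|>5\varepsilon\}\le2^{-n}.
\]
Functions of finitely many coordinates are dense in $L^1(\mu;\ell^p)$. So there are a finite set $I_n\subset a_i\setminus J_n$, containing $\min(a_i\setminus J_n)$, and a function $h_n\colon\cP(I_n)\to\ell^p$ with
\[
\mu\{c:\|G^{J_n}_{k_n}(c)-h_n(c\cap I_n)\|>\varepsilon\}\le2^{-n}.
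\]
Put $J_{n+1}=J_n\cup I_n$. Then $I(\N)=a_i$. Rename $x_{k_n}$ as $x_n$. By the Borel--Cantelli lemma and \eqref{eq:G},
\begin{equation}\label{eq:h}
\limsup_n\|\Phi_cx_n-h_n(c\cap I_n)\|\le8\varepsilon
\end{equation}
for almost every $c\subset a_i$.

Given $B$, put $b=I(B)$. Since $c\mapsto c\triangle b$ preserves $\mu$, we can choose $c$ such that both $c$ and $c\triangle b$ satisfy \eqref{eq:h}. These two sets agree on $I_n$ for $n\notin B$. So
\[
\limsup_{n\notin B}\|(\Phi_{c\triangle b}-\Phi_c)x_n\|\le16\varepsilon .
\]
The contraction $T=\chi_{c\triangle b}-\chi_c$ satisfies $T^2=\chi_b$. Applying $\Phi(T)$ gives $\limsup_{n\notin B}\|\Phi_bx_n\|\le16C\varepsilon=\eta$.
\end{proof}

\subsection*{Uniformization}
The next lemma is an approximate, local relative of the metric lifting theorem of De Bondt and Vignati \cite{DV}, which also assumes a form of Martin's axiom. We prove what we need from OCA alone. The device of auxiliary coordinates comes from Moore \cite{Mo} and from De Bondt, Farah and Vignati \cite[Theorem 3.3]{DFV}.

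\begin{lemma}\label{lem:unif}
Let $\delta>0$, and let $y_g(n)\in\ell^p$, for $g\in\N^\N$ and $n\in\N$, have norm at most $C$. Suppose that, for all $g$ and $h$,
\[
\|y_g(n)-y_h(n)\|\le\delta\quad\text{for all but finitely many $n$ with }g(n)=h(n).
\]
Then there are an infinite set $M\subset\N$ and vectors $y(n,j)$, for $n\in M$ and $j\in\N$, of norm at most $C$, such that for every $g$
\[
\|y_g(n)-y(n,g(n))\|\le3\delta\quad\text{for all but finitely many }n\in M.
\]
\end{lemma}

\begin{proof}
Fix disjoint infinite sets $M_s\subset\N$, for $s\in2^{<\N}$. Let
\[
\cX=\N^\N\times2^\N\times(\N^2)^\N .
\]
Refine the product topology by making the maps $(g,z,\beta)\mapsto y_g(n)$ continuous. It remains separable and metrizable.

Consider points $(g,z,\beta)$ and $(h,z',\beta')$ with $z\ne z'$, and let $s$ be the longest common initial segment of $z$ and $z'$. Put the pair in $\cR$ if there are $n\in M_s$ and $j\in\N$ with
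\[
\beta(|s|)=\beta'(|s|)=(n,j),\qquad g(n)=h(n)=j,\qquad\|y_g(n)-y_h(n)\|>2\delta .
\]
This relation is open and symmetric.

Suppose there is an uncountable homogeneous set. Call $s$ a splitting node if both $s0$ and $s1$ are initial segments of second coordinates of members. Every member above $s0$ is $\cR$-related to every member above $s1$. So all members above $s$ have the same value $\beta(|s|)=(n_s,j_s)$, and $n_s\in M_s$. The numbers $n_s$ are distinct, so there is $g^*\in\N^\N$ with $g^*(n_s)=j_s$ for all splitting nodes $s$.

By the hypothesis, there is a single $m$ such that uncountably many members $(g,z,\beta)$ satisfy
\[
n\ge m\text{ and }g(n)=g^*(n)\ \Longrightarrow\ \|y_g(n)-y_{g^*}(n)\|\le\delta .
\]
These members have distinct second coordinates, so they split at infinitely many nodes. Two of them, with first coordinates $g$ and $h$, split at a node $s$ with $n_s\ge m$. Then $g(n_s)=h(n_s)=g^*(n_s)$, so $\|y_g(n_s)-y_h(n_s)\|\le2\delta$. This contradicts homogeneity.

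Hence $\cX=\bigcup_i\cX_i$ with $\cX_i^2\cap\cR=\emptyset$. From now on we use the usual product topologies. By Baire's theorem, for each $g$ there are $i$ and finite sequences $s,t$ of equal length such that $\{(z,\beta):(g,z,\beta)\in\cX_i\}$ is dense in the cylinder determined by $(s,t)$. By Baire's theorem again, one triple $(i,s,t)$ works for all $g$ in some nonmeagre set $Z\subset\N^\N$. Put $M=M_s$.

Let $g,h\in Z$ and $n\in M$, and suppose $g(n)=h(n)=j$. By density there are points $(g,z,\beta),(h,z',\beta')\in\cX_i$ such that $z$ extends $s0$, $z'$ extends $s1$, and $\beta(|s|)=\beta'(|s|)=(n,j)$. This pair is not in $\cR$, so
\begin{equation}\label{eq:Z}
\|y_g(n)-y_h(n)\|\le2\delta .
\end{equation}

Define $y(n,j)=y_h(n)$ for some $h\in Z$ with $h(n)=j$, and $y(n,j)=0$ if there is no such $h$. Suppose that, for some $g$, the set
\[
B=\{n\in M:\|y_g(n)-y(n,g(n))\|>3\delta\}
\]
is infinite. The functions that agree with $g$ at infinitely many points of $B$ form a comeagre set, so some $h\in Z$ does so. At all large such points $n$, the hypothesis gives $\|y_g(n)-y_h(n)\|\le\delta$, and \eqref{eq:Z} gives $\|y_h(n)-y(n,g(n))\|\le2\delta$. This contradicts $n\in B$.
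\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Fix an integer $m\ge1$. We show that $m^{|1/p-1/2|}\le2C^2$. As $m$ is arbitrary, this forces $p=2$.

Apply Lemma~\ref{lem:local} with $\eta=1/(100C^2m)$. Let $S_0,S_1,\dots$ be isometries of $H$ with mutually orthogonal ranges. For $g\in\N^\N$ define the partial isometry
\[
v_g=\sum_nS_{g(n)}\chi_{I_n},
\]
where the sum converges strongly. Then
\begin{equation}\label{eq:v}
v_g^*v_h=\chi_{I(\{n:\,g(n)=h(n)\})},\qquad
v_g-v_h=(v_g-v_h)\chi_{I(\{n:\,g(n)\ne h(n)\})}.
\end{equation}
Put $y_g(n)=\Phi(v_g)x_n$. By the second identity and Lemma~\ref{lem:local}, we have $\|y_g(n)-y_h(n)\|\le2C\eta+o(1)$ along $\{n:g(n)=h(n)\}$. So Lemma~\ref{lem:unif} applies with $\delta=3C\eta$. Let $M$ and $y(n,j)$ be as in its conclusion.

Fix $n\in M$. The bounded sequence $(y(n,j))_j$ has a weakly convergent subsequence. The differences of its consecutive pairs form a weakly null sequence. For $x\in\ell^p$ and a weakly null sequence $(z_k)$ in $\ell^p$, the gliding hump argument gives
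\[
\|x+z_k\|^p-\|x\|^p-\|z_k\|^p\to0.
\]
Using this repeatedly, choose distinct integers $g_1(n),\dots,g_{2m}(n)$ such that the vectors
\[
z_l(n)=y(n,g_{2l}(n))-y(n,g_{2l-1}(n))\qquad(1\le l\le m)
\]
satisfy
\begin{equation}\label{eq:hump}
\Big|\,\Big\|\sum_{l=1}^mz_l(n)\Big\|-\sigma_n\Big|\le\eta,
\qquad\text{where }\sigma_n=\Big(\sum_{l=1}^m\|z_l(n)\|^p\Big)^{1/p}.
\end{equation}
For $n\notin M$ put $g_l(n)=l$. This defines $g_1,\dots,g_{2m}\in\N^\N$, any two of which differ everywhere.

Put $w_l=v_{g_{2l}}-v_{g_{2l-1}}$ and $w=\sum_lw_l$. By \eqref{eq:v},
\[
w_l^*w_l=2\chi_{I(\N)},\qquad w^*w=2m\chi_{I(\N)}.
\]
If $T^*T=\rho^2\chi_{I(\N)}$ with $\rho>0$, then $\|T\|=\rho$ and $\Phi(T^*)\Phi(T)x_n-\rho^2x_n\to0$. Hence
\begin{equation}\label{eq:rho}
\rho/C-o(1)\le\|\Phi(T)x_n\|\le C\rho .
\end{equation}
By the choice of $y(n,j)$, along $M$ we have
\begin{equation}\label{eq:close}
\|z_l(n)-\Phi(w_l)x_n\|\le18C\eta+o(1)=\frac{0.18}{Cm}+o(1).
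\end{equation}

Take $n\in M$ large. From \eqref{eq:close} and \eqref{eq:rho} with $T=w_l$, we get $1/C\le\|z_l(n)\|\le2C$ for all $l$. Thus
\[
m^{1/p}/C\le\sigma_n\le2Cm^{1/p}.
\]
By \eqref{eq:hump} and \eqref{eq:close}, $\sigma_n$ is within $0.2/C$ of $\|\Phi(w)x_n\|$. So \eqref{eq:rho} with $T=w$ gives
\[
m^{1/2}/C\le\sigma_n\le2Cm^{1/2}.
\]
Comparing the last two displays gives $m^{|1/p-1/2|}\le2C^2$, as required.
\end{proof}

\end{document}
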